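\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{algo}{Algorithm}[section]
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\htau}{\widehat{\tau}}

\title{\bf A Short Proof of Super-Consistency for Points of Impact in
Nonparametric Regression with Functional Predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scalar outcome may depend on a random curve only through its values at a few
unknown locations, the points of impact. \citet{P2020} showed that, for Gaussian
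predictors with roughness exponent $0<\kappa<2$, a second-difference algorithm
finds these points at the rate $n^{-1/\kappa}$ and estimates their number
consistently, without estimating the regression function. We give a short
elementary proof of this theorem. One symmetric inequality describes the peaks
of the signal, and one moment bound controls all random errors. The only
probabilistic result quoted is Gaussian integration by parts. As a by-product,
the unspecified constant in the threshold of the algorithm can be taken to be
$\sqrt2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In some studies with functional data, a few moments of a long recording decide
the outcome. In the experiment analyzed by \citet{P2020}, for example, viewers
rate their feelings throughout a video, and one asks which scenes explain their
final rating. Such questions lead to the model
\begin{equation}\label{model}
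Y=g\big(X(\tau_1),\dots,X(\tau_S)\big)+\varepsilon ,
\end{equation}
in which $X$ is a random function on $[a,b]$. The function $g$, the distinct
\emph{points of impact} $\tau_r\in(a,b)$, and their number $S\ge0$ are all
unknown. The main theorem of \citet[Theorem 2.2]{P2020} states that a simple
algorithm recovers $S$ and locates the $\tau_r$ faster than at the parametric
rate.

The original proof adapts that of \citet{KPS2016} for the linear model. It starts
from a series of covariance expansions for the differenced process. It then
combines the Bernstein--Orlicz norm of \citet{GL2013}, a maximal inequality of
\citet{VW1996}, and a $\chi^2$ bound of \citet{JL2009} to control a studentized
process by way of an auxiliary grid. The rate comes from a nested sequence of
maximizers over shrinking neighborhoods.

We keep the order of that argument (localization, rate, stopping rule) and
simplify it in three ways.
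\begin{enumerate}
\item \emph{Signal.} We approximate the covariance once, before differencing. The
resulting peak profile is symmetric in the step $\delta$ and the distance $|u|$
from the peak, so one inequality on $[0,1]$ places it between two multiples of
$\min\{|u|,\delta\}^\kappa$. This handles the cusp, the flanks, and the negative
side lobes of the peak together.
\item \emph{Noise.} We prove one $L^q$ bound for the oscillation of the noise on
an interval, and use it for two values of $q$. It needs only the triangle
inequality for the increments of the differenced process, and it covers both the
numerator and the denominator of the stopping rule. The Orlicz norms, the
$\chi^2$ bound, the auxiliary grid, and the analysis of the studentized process
all drop out.
\item \emph{Rate.} We compare each estimator once with the grid point nearest to
$\tau_r$, and apply Markov's inequality to a single integral. This replaces the
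nested maximizers.
\end{enumerate}

Models with one point of impact go back to \citet{LM2009} and \citet{MS2010}; the
latter obtain the rate $n^{-1/(2H)}$ for fractional Brownian motion with Hurst
index $H$. \citet{FHV2010} select design points for a nonparametric $g$ by
cross-validation. The algorithm studied here is due to \citet{KPS2016}; see
\citet{P2018} for generalized linear models and \citet{LRR2020} for a sequential
refinement. Consistency properties of such estimators serve as a hypothesis in
the tests of \citet{B2026}. We know of no earlier simplification of the proof.

The tools below are classical, and we include their short proofs.
Lemma~\ref{lem:moment} is a moment form of Bernstein's inequality.
Lemma~\ref{lem:noise} uses Kolmogorov's dyadic argument; \citet{KLO2026} also
combine moment bounds with Kolmogorov's criterion in a related regression model.
Balancing drift against oscillation is the standard route to rates for
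M-estimators (\citealp{KP1990}; \citealp[Theorem 3.2.5]{VW1996}), and our integral
is a continuous version of the usual sum over shells. The use of Stein's lemma
and the estimates in Lemma~\ref{lem:signal}(a),(b) are taken from \citet{P2020}
and are reproved here.

Section~\ref{sec:POI} gives the framework, the algorithm, and the results.
Appendices~\ref{app:id} and~\ref{app:est} contain the whole proof of the main
theorem. Appendix~\ref{app:thr}, which that proof does not use, treats the
threshold constant.

\section{Estimating points of impact}\label{sec:POI}

\subsection{Theoretical framework}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of a pair $(X,Y)$ that
follows \eqref{model}. The process $X$ is centered with covariance function
$\sigma$, and $\E(\varepsilon\mid X(t))=0$ for each $t$. The error need not be
independent of $X$.

\begin{assumption}\label{as:cov}
There are $\kappa\in(0,2)$ and a $C^2$ function $\omega$ on an open set containing
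$[a,b]^2\times[0,b-a]$ such that
\[
\sigma(s,t)=\omega(s,t,|s-t|^\kappa),\qquad s,t\in[a,b],
\]
and $c(t):=-\partial_z\omega(t,t,z)|_{z=0}$ has a positive infimum on $[a,b]$.
\end{assumption}

The function $g$ enters the cross-covariance of $X$ and $Y$ only through $S$
numbers.

\begin{theorem}[\citealp{P2020}]\label{thm:stein}
Let $X$ be Gaussian and satisfy Assumption~\ref{as:cov}, and let $\E Y^2<\infty$.
Suppose that $g$ has weak partial derivatives and that the expectations
$\vartheta_r:=\E\,\partial_rg(X(\tau_1),\dots,X(\tau_S))$ are finite and nonzero.
Then
\begin{equation}\label{f}
f(t):=\E\big(X(t)Y\big)=\sum_{r=1}^S\vartheta_r\,\sigma(t,\tau_r),\qquad t\in[a,b].
\end{equation}
\end{theorem}

\noindent\textbf{Remark:} \citet{P2020} assume partial derivatives that are
continuous almost everywhere. We need no continuity. Classical partial derivatives
that exist everywhere and have finite expectations are weak derivatives, by
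\citet[Theorem 7.21]{R1987} applied along lines. The word ``derivative'' does have
to exclude jumps, here as in the original statement. If $X(\tau_1)$ is standard
normal and $g(x)=x-\sqrt{2\pi}\,\mathbf 1\{x>0\}$, then $g'=1$ off the origin, but
$f\equiv0$.

\medskip

By \eqref{f}, the function $f$ has a cusp at each $\tau_r$, and second differences
turn these cusps into peaks. For $\delta>0$ and $t\in[a+\delta,b-\delta]$ write
\[
\Delta h(t)=h(t)-\tfrac12\big(h(t-\delta)+h(t+\delta)\big),\qquad
Z=\Delta X,\qquad Z_i=\Delta X_i .
\]
The functions $F(t)=\Delta f(t)=\E(Z(t)Y)$ and $V(t)=\E Z(t)^2$ are estimated by
\[
\hF(t)=\frac1n\sum_{i=1}^nZ_i(t)Y_i,\qquad \hV(t)=\frac1n\sum_{i=1}^nZ_i(t)^2 .
\]

\subsection{Estimation algorithm}

The curves are recorded on the grid $t_j=a+(j-1)(b-a)/(p-1)$, $j=1,\dots,p$. The
step $\delta<(b-a)/2$ is a positive multiple of the mesh, and $\T$ denotes the set
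of grid points in $[a+\delta,b-\delta]$.

\begin{algo}\label{algo}
Start from $\T$. For $l=1,2,\dots$, let $\htau_l$ maximize $|\hF|$ over the
remaining points, and delete all points within distance $\sqrt\delta/2$ of
$\htau_l$. Continue until no point is left. Given a threshold $\lambda>0$, put
\[
\hS=\min\big\{l\ge0:\ Q(\htau_{l+1})<\lambda\big\},\qquad
Q(t)=|\hF(t)|\big/\hV(t)^{1/2}.
\]
\end{algo}

Ties are broken by any fixed rule. If no candidate falls below the threshold,
$\hS$ is the number of candidates.

\subsection{Asymptotic results}

Let $n\to\infty$ with $p=p_n\ge Ln^{1/\kappa}$, where $L>(b-a)/2$ is fixed. There
is no upper bound on $p$. Throughout, $\ell=\log((b-a)/\delta)$, and an empty
maximum is zero.

\begin{assumption}\label{as:dist}
The process $X$ is Gaussian, and for some $\sigma_{|y|}\in(0,\infty)$ the bound
$\E|Y|^{2m}\le2^{m-1}m!\,\sigma_{|y|}^{2m}$ holds for all integers $m\ge1$.
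\end{assumption}

\begin{theorem}[\citealp{P2020}]\label{thm:main}
Suppose that Assumptions~\ref{as:cov} and~\ref{as:dist} hold and that $g$ is as in
Theorem~\ref{thm:stein}. Let $\delta=\delta_n$ satisfy
\begin{equation}\label{delta}
\delta\to0,\qquad n\delta^\kappa/|\log\delta|\to\infty,\qquad
n^{\kappa-1}\delta^\kappa\to0 .
\end{equation}
\begin{itemize}
\item[(i)] The first $S$ candidates of Algorithm~\ref{algo} can be relabeled so that
\[
\max_{1\le r\le S}|\htau_r-\tau_r|=O_P(n^{-1/\kappa}).
\]
\item[(ii)] There is a constant $D\in(0,\infty)$ with the following property. If
also $\delta^2=O(n^{-1})$, and $\lambda=A\,\sigma_{|y|}\sqrt{\ell/n}$ with $A>D$,
then $P(\hS=S)\to1$, and hence
\begin{equation}\label{printed}
\max_{1\le r\le\hS}\ \min_{1\le s\le S}|\htau_r-\tau_s|=O_P(n^{-1/\kappa}).
\end{equation}
\end{itemize}
\end{theorem}

\noindent\textbf{Remark:} The original statement displays \eqref{printed} before
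the conditions in (ii) are imposed, while its proof treats the first $S$
candidates, as in (i). Our formulation loses nothing. For any threshold, (i) gives
\eqref{printed} as soon as $P(\hS\le S)\to1$. This condition is also necessary,
because by \eqref{far} below $\htau_{S+1}$ stays at distance at least
$\sqrt\delta/3\gg n^{-1/\kappa}$ from every $\tau_r$. It does not follow from
\eqref{delta} alone. Take $\sigma(s,t)=e^{-|s-t|}$, $Y=X(\tau_1)$, and
$\delta\sim n^{-1/4}$. Then $|F(t)|=(\cosh\delta-1)e^{-|t-\tau_1|}$ for
$|t-\tau_1|\ge\delta$, so by \eqref{event} below $Q(\htau_2)$ is of order
$n^{-3/8}$ and exceeds the threshold in (ii).

\subsection{Generalizations}

\citet{KPS2016} have $D=\sqrt2$ for Gaussian responses in the linear model.
\citet{P2020} leave $D$ unspecified, and motivate their practical threshold by a
normal approximation. The estimates behind Theorem~\ref{thm:main} cover both
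thresholds.

\begin{proposition}\label{prop:thr}
Theorem~\ref{thm:main}(ii) holds for every threshold $\lambda$, possibly depending
on the data, such that $\lambda\sqrt{n/\ell}$ converges in probability to a finite
constant $B>(2\E Y^2)^{1/2}$.
\end{proposition}

Since $\E Y^2\le\sigma_{|y|}^2$, one may always take $D=\sqrt2$. The practical
threshold of \citet{P2020} has $B^2=2(3\E Y^4)^{1/2}$, so it is valid unless $Y=0$
almost surely.

\appendix

\section{Identifying points of impact}\label{app:id}

The letter $C$ denotes finite constants that may change from line to line. They
may depend on the model, but not on $n$, $p$, $\delta$, the time points, or the
parameters $q$, $M$, $\eta$ used below. Put $\gamma=\min\{1,\kappa\}$, so that
$2\gamma>\kappa$, and let $d(t)=\min_r|t-\tau_r|$.

The shape of a peak of $F$ will be given by
\[
\Lambda(u)=\delta^\kappa+|u|^\kappa
-\tfrac12\big(|\delta+u|^\kappa+|\delta-u|^\kappa\big).
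\]
All that we need to know about this function is
\begin{equation}\label{Lambda}
\big(1-\tfrac\kappa2\big)\min\{|u|,\delta\}^\kappa\ \le\ \Lambda(u)\ \le\
\tfrac32\min\{|u|,\delta\}^\kappa,\qquad u\in\mathbb R .
\end{equation}
To prove it, note that $\Lambda$ is symmetric and homogeneous in $(|u|,\delta)$. We
may therefore take the larger of the two to be $1$ and the smaller to be
$y\in[0,1]$. Then \eqref{Lambda} follows from
\[
1-\tfrac12y^\kappa\ \le\ \tfrac12\big((1+y)^\kappa+(1-y)^\kappa\big)\ \le\
(1+y^2)^{\kappa/2}\ \le\ 1+\tfrac\kappa2y^\kappa .
\]
The first inequality holds by convexity if $\kappa\ge1$, and by
$(1-y)^\kappa\ge1-y^\kappa$ if $\kappa<1$. The other two hold because
$x^{\kappa/2}$ is concave and $y^2\le y^\kappa$.

\begin{lemma}\label{lem:signal}
Let Assumption~\ref{as:cov} hold. For arbitrary real $\vartheta_r$ put
$f=\sum_r\vartheta_r\sigma(\cdot,\tau_r)$, $F=\Delta f$, and
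$\beta_r=\vartheta_rc(\tau_r)$. The following hold as $\delta\to0$.
\begin{itemize}
\item[(a)] $\E(X(s)-X(t))^2\le C|s-t|^\kappa$, and
$V(t)=\big(2-2^{\kappa-1}+o(1)\big)c(t)\delta^\kappa$ uniformly in $t$.
\item[(b)] $|F(t)|\le C\delta^2d(t)^{\kappa-2}$ whenever $d(t)\ge2\delta$.
\item[(c)] $F(\tau_r)=(\beta_r+o(1))\delta^\kappa$. For each fixed $K$, uniformly in
$|u|\le K\delta$,
\[
F(\tau_r)-F(\tau_r+u)=\beta_r\Lambda(u)+O(\delta^\gamma|u|^\gamma).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $z=|s-t|^\kappa$,
\[
v(s,t):=\E(X(s)-X(t))^2=\omega(s,s,0)+\omega(t,t,0)-\omega(s,t,z)-\omega(t,s,z).
\]
With $z$ replaced by $0$, the right side is a mixed second difference of a $C^2$
function, and so is $O(|s-t|^2)$. The mean value theorem in $z$ now gives
$v(s,t)=(2c(t)+o(1))|s-t|^\kappa$, uniformly as $|s-t|\to0$. Since $v$ is bounded,
the first claim follows. The second follows from the parallelogram identity
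\[
V(t)=\tfrac12v(t-\delta,t)+\tfrac12v(t+\delta,t)-\tfrac14v(t-\delta,t+\delta).
\]

(b) The first and second derivatives of $\omega$ are bounded on the compact set of
points $(s,t,|s-t|^\kappa)$. For $x=|s-t|>0$ the chain rule gives
\[
|\partial_s^2\sigma(s,t)|\le C(1+x^{\kappa-1}+x^{2\kappa-2}+x^{\kappa-2})
\le Cx^{\kappa-2}.
\]
Thus $|f''(s)|\le Cd(s)^{\kappa-2}$. Now use
$|\Delta f(t)|\le\frac12\delta^2\max_{|s-t|\le\delta}|f''(s)|$, where
$d(s)\ge d(t)/2$.

(c) We have $f(\tau_r+u)=w(u,|u|^\kappa)$, where
\[
w(u,z)=\vartheta_r\,\omega(\tau_r+u,\tau_r,z)
+\sum_{k\ne r}\vartheta_k\,\sigma(\tau_r+u,\tau_k)
\]
is $C^2$ near the origin and $\partial_zw(0,0)=-\beta_r$. Let $w_0$ be $w$ minus its
tangent plane at the origin, and let $R(u)=w_0(u,|u|^\kappa)$. Since $\Delta$
annihilates affine functions,
\[
F(\tau_r+u)=\beta_r\big(\delta^\kappa-\Lambda(u)\big)+\Delta R(u).
\]
The curve $u\mapsto(u,|u|^\kappa)$ is $\gamma$-H\"older on $[-1,1]$. For
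$|u|\le(K+1)\delta$ it stays in a disc of radius $O(\delta^\gamma)$ about the origin,
and on this disc $|\nabla w_0|=O(\delta^\gamma)$. Hence
\[
R(u)-R(u')=O(\delta^\gamma|u-u'|^\gamma),\qquad |u|,|u'|\le(K+1)\delta .
\]
This gives $\Delta R(0)=O(\delta^{2\gamma})=o(\delta^\kappa)$ and
$\Delta R(u)-\Delta R(0)=O(\delta^\gamma|u|^\gamma)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:stein}]
The covariance matrix $\Sigma$ of $\xi=(X(\tau_1),\dots,X(\tau_S))^T$ is
nonsingular. Indeed, if $\sum_r\alpha_rX(\tau_r)=0$ almost surely, then
$\sum_r\alpha_r\sigma(\cdot,\tau_r)\equiv0$, and Lemma~\ref{lem:signal}(c) forces
every $\alpha_r$ to vanish.

Gaussian integration by parts \citep{S1981,L1994} states the following. If
$\xi\sim N(0,\Sigma)$ with $\Sigma$ nonsingular, and $g$ is weakly differentiable
with $\E|\nabla g(\xi)|<\infty$, then $\xi g(\xi)$ is integrable with mean
$\Sigma\E\nabla g(\xi)$.

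Let $k=(\sigma(t,\tau_r))_{r\le S}$. The variable $X(t)-k^T\Sigma^{-1}\xi$ is
centered and independent of $\xi$, so
$\E(X(t)g(\xi))=k^T\Sigma^{-1}\E(\xi g(\xi))=\sum_r\vartheta_r\sigma(t,\tau_r)$.
Finally, $X(t)\varepsilon=X(t)Y-X(t)g(\xi)$ is integrable, and its mean is zero
because $\E(\varepsilon\mid X(t))=0$.
\end{proof}

\section{Estimating points of impact}\label{app:est}

From now on the assumptions of Theorem~\ref{thm:main} are in force. Dividing $Y$
and $\lambda$ by $\sigma_{|y|}$, we may assume $\sigma_{|y|}=1$. By \eqref{delta},
$\ell\to\infty$ and $\ell/n=o(\delta^\kappa)$. We write
$\|U\|_q=(\E|U|^q)^{1/q}$.

Say that a random variable $U$ has \emph{scale} $u>0$ if
$\E\exp(U^2/(4u^2))\le2$. A centered normal variable with variance at most $u^2$
has scale $u$. The response has scale $1$, since
$\E\exp(Y^2/4)\le1+\sum_{m\ge1}2^{m-1}4^{-m}=3/2$.

\begin{lemma}\label{lem:moment}
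Let $U$ and $W$ have scales $u$ and $w$, with arbitrary dependence, and let
$(U_i,W_i)$ be independent copies of $(U,W)$. Then, for $1\le q\le n$,
\[
\Big\|\frac1n\sum_{i=1}^nU_iW_i-\E(UW)\Big\|_q\le8e\,uw\sqrt{q/n}.
\]
\end{lemma}

\begin{proof}
Put $\zeta=UW/(4uw)$. Since $|\zeta|\le U^2/(8u^2)+W^2/(8w^2)$, the Cauchy--Schwarz
inequality gives $\E e^{|\zeta|}\le2$. For $|x|\le1$ the exponential series yields
\[
\E e^{x\zeta}\le1+x\E\zeta+x^2\le e^{x\E\zeta+x^2}.
\]
Let $G=(qn)^{-1/2}\sum_i(\zeta_i-\E\zeta)$. Taking $x=\pm\sqrt{q/n}$, we obtain
$\E|G|^q\le\E e^{q|G|}\le2e^q$. So $\|G\|_q\le2e$, which is the claim.
\end{proof}

For an interval $I\subset\mathbb R$ of length $|I|$, let
$\osc_IN=\max_{s,t\in I\cap\T}|N(s)-N(t)|$.

\begin{lemma}\label{lem:noise}
Let $N$ be either $\hF-F$ or $\delta^{-\kappa/2}(\hV-V)$. There are constants
$C_0,C_1>0$ such that, for large $n$, every interval $I$, and $4/\kappa\le q\le n$,
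\begin{gather}
\|\osc_IN\|_q\le C_0\sqrt{q|I|^\kappa/n},\label{osc}\\
P\Big(\max_\T|N|>C_1\sqrt{\ell\delta^\kappa/n}\Big)\le e^{-\ell}.\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signal}(a) and the triangle inequality in $L^2$, the normal
variable $Z(s)-Z(t)$ has scale $C|s-t|^{\kappa/2}$, while $Z(t)$ and $Z(s)+Z(t)$
have scale $C\delta^{\kappa/2}$. Factor $Z(s)^2-Z(t)^2$ and apply
Lemma~\ref{lem:moment}. For both choices of $N$ this gives
\begin{equation}\label{incr}
\|N(t)\|_q\le C\sqrt{q\delta^\kappa/n},\qquad
\|N(s)-N(t)\|_q\le C\sqrt{q|s-t|^\kappa/n}.
\end{equation}

Let $u_0<\dots<u_m$ be the points of $I\cap\T$; we may assume $m\ge1$. For $k\ge0$
with $2^k\le m$, put
\[
A_k=\max_{1\le j\le m/2^k}\big|N(u_{j2^k})-N(u_{(j-1)2^k})\big| .
\]
Reading the binary digits of $i$ from the top leads from $u_0$ to $u_i$ with at
most one such step for each $k$. Hence $\osc_IN\le2\sum_kA_k$. Bounding $A_k^q$ by a
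sum, and using \eqref{incr} and $1/q\le\kappa/4$, we get
\[
\|A_k\|_q\le C\Big(\frac m{2^k}\Big)^{1/q}\sqrt{\frac qn}\,
\Big(\frac{2^k|I|}m\Big)^{\kappa/2}
\le C\sqrt{\frac{q|I|^\kappa}n}\,\Big(\frac{2^k}m\Big)^{\kappa/4}.
\]
Summing the geometric series proves \eqref{osc}.

Now cover $[a+\delta,b-\delta]$ by at most $(b-a)/\delta=e^\ell$ intervals of length
$\delta$, and take $q=\ell$. By \eqref{osc} and \eqref{incr}, the maximum of $|N|$ on
each interval has $L^\ell$ norm at most $C\sqrt{\ell\delta^\kappa/n}$. By Markov's
inequality it exceeds $e^2$ times this bound with probability at most $e^{-2\ell}$.
A union bound proves \eqref{sup}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By \eqref{sup} and Lemma~\ref{lem:signal}(a), there are a constant $c_1>0$ and
events $\mathcal E_n$ with $P(\mathcal E_n)\to1$ on which, uniformly over $\T$,
\begin{equation}\label{event}
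|\hF-F|\le C_1\sqrt{\ell\delta^\kappa/n}=o(\delta^\kappa),\qquad
\hV=V+o(\delta^\kappa)\in[c_1\delta^\kappa,C\delta^\kappa].
\end{equation}
We argue on $\mathcal E_n$, with $n$ large. Steps 1 and 2 are needed only if
$S\ge1$.

\smallskip\noindent\emph{Step 1: Localization.}
Let $\beta_*=\min_r|\beta_r|>0$. By Lemma~\ref{lem:signal}(b) we can fix $K\ge2$ so
that $|F|\le\frac12\beta_*\delta^\kappa$ outside the windows
$I_r=[\tau_r-K\delta,\tau_r+K\delta]$. Let $s_r$ be a grid point nearest to
$\tau_r$. The condition on $p$ gives $|s_r-\tau_r|\le n^{-1/\kappa}=o(\delta)$. So
$s_r\in I_r\cap\T$, and by Lemma~\ref{lem:signal}(c), \eqref{Lambda} and
\eqref{event},
\begin{equation}\label{peak}
\hF(s_r)=(\beta_r+o(1))\delta^\kappa .
\end{equation}
Thus the algorithm selects a point of some window as long as one window is intact.
Since $\delta\ll\sqrt\delta\ll1$, a selection in $I_r$ deletes all of $I_r$ and no
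point of another window. The first $S$ candidates can therefore be relabeled so
that $\htau_r$ maximizes $|\hF|$ over $I_r\cap\T$. The deleted intervals have total
length $S\sqrt\delta\to0$, so there is a next candidate, and
\begin{equation}\label{far}
d(\htau_{S+1})\ge\sqrt\delta/2-K\delta\ge\sqrt\delta/3 .
\end{equation}

\smallskip\noindent\emph{Step 2: The rate.}
Fix $r$ and put $\rho=|\htau_r-\tau_r|\le K\delta$. Replacing $Y$ by $-Y$ if
necessary, assume $\beta_r>0$. As $\Lambda\le\frac32\delta^\kappa$,
Lemma~\ref{lem:signal}(c) and \eqref{event} give
$\hF\ge-(\frac12\beta_r+o(1))\delta^\kappa$ on $I_r\cap\T$. In view of \eqref{peak},
$\hF$ is positive at the maximizer of $|\hF|$, and so
\begin{equation}\label{basic}
\hF(\htau_r)\ge\hF(s_r).
\end{equation}

The error term in Lemma~\ref{lem:signal}(c) is $o(|u|^\kappa+1/n)$, uniformly in
$u$. This is clear if $\kappa\le1$. If $\kappa>1$, it follows from \eqref{delta} and
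\[
\delta|u|=(n^{\kappa-1}\delta^\kappa)^{1/\kappa}\,(|u|^\kappa)^{1/\kappa}
(1/n)^{1-1/\kappa}\le(n^{\kappa-1}\delta^\kappa)^{1/\kappa}\,(|u|^\kappa+1/n).
\]
By \eqref{Lambda}, $\Lambda(\htau_r-\tau_r)\ge(1-\kappa/2)(\rho/K)^\kappa$ and
$\Lambda(s_r-\tau_r)\le3/(2n)$. Hence, for a constant $c_2>0$,
\begin{equation}\label{drift}
F(s_r)-F(\htau_r)\ge2c_2\rho^\kappa-C/n .
\end{equation}

Let $\Phi(x)=\osc_{[\tau_r-x,\tau_r+x]}(\hF-F)$. Let $h=Mn^{-1/\kappa}$, where
$M\ge1$ is so large that the term $C/n$ in \eqref{drift} is at most $c_2h^\kappa$.
If $\rho\ge h$, then $|s_r-\tau_r|\le\rho$, and \eqref{basic} and \eqref{drift} give
$c_2\rho^\kappa\le\Phi(\rho)$. Since $\Phi$ is nondecreasing, this implies
\[
c_2\le\frac{\Phi(\rho)}{\rho^\kappa}
=\kappa\int_\rho^\infty\frac{\Phi(\rho)}{x^{\kappa+1}}\,dx
\le\kappa\int_h^\infty\frac{\Phi(x)}{x^{\kappa+1}}\,dx .
\]
By \eqref{osc} with $q=4/\kappa$ we have $\E\Phi(x)\le C\sqrt{x^\kappa/n}$. So the
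last integral has mean at most $C(nh^\kappa)^{-1/2}=CM^{-\kappa/2}$, and Markov's
inequality yields
\[
P\big(\mathcal E_n\cap\{\rho\ge Mn^{-1/\kappa}\}\big)\le CM^{-\kappa/2}.
\]
This proves (i).

\smallskip\noindent\emph{Step 3: The stopping rule.}
For $r\le S$, \eqref{event} and \eqref{peak} show that $Q(\htau_r)$ is at least a
positive multiple of $\delta^{\kappa/2}$, whereas $\lambda=o(\delta^{\kappa/2})$. On
the other hand, $|F(\htau_{S+1})|\le C\delta^{1+\kappa/2}$ by
Lemma~\ref{lem:signal}(b) and \eqref{far}. This bound also holds for $S=0$, where
$F\equiv0$. With $D=C_1/\sqrt{c_1}$, it follows from \eqref{event} that
\[
Q(\htau_{S+1})\le\max_\T\frac{|\hF-F|}{\hV^{1/2}}+C\delta
\le D\sqrt{\ell/n}+C\delta .
\]
If $\delta^2=O(n^{-1})$, then $\delta=o(\sqrt{\ell/n})$, so for $A>D$ the right side
is eventually below $\lambda$. Hence $\hS=S$ on $\mathcal E_n$, which proves (ii).
\end{proof}

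\section{The threshold constant}\label{app:thr}

\begin{proof}[\bf Proof of Proposition~\ref{prop:thr}]
We keep the normalization $\sigma_{|y|}=1$. Let $U_t=Z(t)/V(t)^{1/2}$, a standard
normal variable. We first show that
\begin{equation}\label{var}
\E(U_t^2Y^2)\to\E Y^2\quad\text{uniformly in }t .
\end{equation}
The chain rule gives $|\partial_t\sigma(t,s)|\le C(1+|t-s|^{\kappa-1})$. So
$\sigma(\cdot,s)$ is $\gamma$-H\"older, and
$|\E(U_tX(s))|\le C\delta^{\gamma-\kappa/2}\to0$. By the formula for Gaussian
fourth moments,
\[
\E\big((U_t^2-1)X(s)X(s')\big)=2\,\E(U_tX(s))\,\E(U_tX(s'))\to0
\quad\text{uniformly in }t .
\]
The variables $U_t^2-1$ have mean zero and $L^2$ norm $\sqrt2$, and they lie in the
closed span of the constants and the products $X(s)X(s')$. Project $Y^2$ onto this
span and approximate the projection by finite linear combinations. This gives
\eqref{var}.

Fix $\nu>(\E Y^2)^{1/2}$ and put $W=U_tY$. As in Lemma~\ref{lem:moment},
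$\E e^{|W|/4}\le2$. Keeping one more term of the exponential series gives
\[
\E e^{x(W-\E W)}\le\exp\big(\tfrac12x^2\E W^2+64|x|^3\big),\qquad |x|\le\tfrac14 .
\]
Take $x=\pm\nu^{-1}\sqrt{2\ell/n}$. By Markov's inequality and \eqref{var}, uniformly
in $t$,
\[
P\bigg(\frac{|\hF(t)-F(t)|}{V(t)^{1/2}}>\nu\sqrt{\frac{2\ell}n}\bigg)
\le2\exp\Big(-2\ell+\frac{\E Y^2+o(1)}{\nu^2}\,\ell\Big)=o(e^{-\ell}).
\]

Fix $\eta\in(0,1]$, cover $\T$ by at most $e^\ell/\eta$ intervals of length
$\eta\delta$ that meet $\T$, and apply this bound at one point of $\T$ in each. By
\eqref{osc} with $q=\ell$, the oscillation of $\hF-F$ on one such interval exceeds
$e^2C_0\sqrt{\ell(\eta\delta)^\kappa/n}$ with probability at most $e^{-2\ell}$. On
$\mathcal E_n$ we have $\hV(t)/V(s)\to1$ uniformly in $|s-t|\le\delta$, by
\eqref{event}, Lemma~\ref{lem:signal}(a), and the continuity of $c$. A union bound
now shows that, with probability tending to one,
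\[
\max_\T\frac{|\hF-F|}{\hV^{1/2}}
\le\big(\sqrt2\,\nu+C\eta^{\kappa/2}+o(1)\big)\sqrt{\ell/n}.
\]
Choose $\nu$ and $\eta$ with $\sqrt2\,\nu+C\eta^{\kappa/2}<B$, and use this bound in
Step 3.
\end{proof}

\end{document}
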